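\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Limit fibers and the classification of spaces of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a scattered compact space $K$, we show that the topology of $P(K)$ determines the set of non-$G_\delta$ atoms of each measure, up to one permutation of the non-$G_\delta$ points of $K$, and that it detects nothing else about the measure. We deduce a complete classification of the spaces $P(\sigma_n(\kappa))$, $P(A(\kappa)^n)$, $P([0,\omega_1]^n)$, of their powers, and of their points. We also answer questions of Avil\'es and Kalenda on signed measures and on continuous images.
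\end{abstract}

\maketitle

\section{Introduction and main results}

How much of a compact space $K$ can be read from the topology of the space $P(K)$ of its Radon probability measures? If $K$ is infinite and metrizable, nothing: by Keller's theorem $P(K)$ is a Hilbert cube, and all its points look alike. Avil\'es and Kalenda \cite{AK} found a very different picture in the following examples, where $\kappa$ is an uncountable cardinal.

\begin{itemize}
\item The unit ball $B(\kappa)$ of $\ell_2(\kappa)$ in the weak topology.
\item The spaces $P(\sigma_n(\kappa))$ and $P(A(\kappa)^n)$. Here $\sigma_n(\kappa)\subset\{0,1\}^\kappa$ consists of the sets with at most $n$ elements, and $A(\kappa)=\kappa\cup\{\infty\}\approx\sigma_1(\kappa)$ is the one-point compactification of the discrete space $\kappa$.
\item The spaces $P([0,\tau]^n)$, for $\tau$ uncountable and regular.
\end{itemize}

They attached to each point an ordered set, its \emph{fiber order}, and used it to distinguish these spaces and their powers, to distinguish points, and to restrict product decompositions. The pair $B(\kappa)$, $P(A(\kappa))$ escaped the method, and Avil\'es \cite{A26} has recently proved that these two spaces are homeomorphic. This answers Question~2 of \cite{AK}. To our knowledge the other three questions there have remained open. In particular, Question~3 asks whether the fiber order classifies points completely, and exactly which points can be carried to one another by a homeomorphism.

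Our first result applies to every infinite scattered compact space. Write $F(K)$ for the set of points of $K$ which are not $G_\delta$, and for a measure $\mu$ put
$$S(\mu)=\{x\in F(K):\mu(\{x\})>0\}.$$

\begin{thm}\label{main}
Let $K$ and $K'$ be infinite scattered compact spaces.
\begin{itemize}
\item[(a)] For every homeomorphism $h:P(K)\To P(K')$ there is a bijection $\theta:F(K)\To F(K')$ such that $S(h\mu)=\theta(S(\mu))$ for all $\mu\in P(K)$.
\item[(b)] If $\mu,\nu\in P(K)$ and $S(\mu)=S(\nu)$, then some homeomorphism of $P(K)$ takes $\mu$ to $\nu$.
\end{itemize}
\end{thm}

To include products, we call $X=\bigsqcup_{j\in J}K_j$ a \emph{scattered sum} if $J\neq\emptyset$ is finite or countable and each $K_j$ is an infinite scattered compact space. We put
$$\Pi(X)=\prod_{j\in J}P(K_j),$$
and regard its elements as measures on $X$ giving mass one to each $K_j$. We shall prove Theorem~\ref{main} for the spaces $\Pi(X)$. The sum is \emph{standard of the first kind} if each $K_j$ is a finite product of spaces $\sigma_n(\kappa)$, $n\geq1$, with $\kappa$ fixed. It is \emph{standard of the second kind} if each $K_j$ is a finite power of $[0,\omega_1]$. For these sums we obtain a complete classification, of the Banach--Stone type.

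\begin{thm}\label{classification}
Let $X$ and $X'$ be standard sums of the same kind, $\mu\in\Pi(X)$ and $\mu'\in\Pi(X')$. There is a homeomorphism $\Pi(X)\To\Pi(X')$ taking $\mu$ to $\mu'$ if and only if there is a homeomorphism $X\To X'$ taking $S(\mu)$ onto $S(\mu')$. In particular, $\Pi(X)\approx\Pi(X')$ if and only if $X\approx X'$.
\end{thm}

For example, $P(\sigma_2(\kappa))\times B(\kappa)^m$ is homeomorphic to $P(\sigma_2(\kappa))$ for finite $m$, because $\sigma_2(\kappa)\sqcup A(\kappa)\approx\sigma_2(\kappa)$. This fails for $m=\omega$, although the same fiber orders occur in the two spaces. For points, the situation is as follows.

\begin{cor}\label{complete}
Let $K$ be one of the spaces $\sigma_n(\kappa)$, $A(\kappa)^n$, $[0,\omega_1]^n$. The fiber order is a complete invariant for the points of $P(K)$ if and only if $K$ is $A(\kappa)$, $\sigma_2(\kappa)$ or $[0,\omega_1]$.
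\end{cor}

By \cite[Theorem 1.7]{AK}, the $n$th power of $B(\kappa)$, $P(A(\kappa))$ or $P([0,\omega_1])$ is not a product of more than $n$ nonmetrizable factors. We find the exact number of factors for every scattered sum.

\begin{thm}\label{products}
Let $X$ be a scattered sum and $m\geq1$ an integer. Then $\Pi(X)$ is homeomorphic to a product of $m$ nonmetrizable compact spaces if and only if $|F(X)|\geq m$.
\end{thm}

The last two results answer Questions~1 and~4 of \cite{AK}. We write $M(K)$ for the dual ball of $C(K)$ in the weak$^*$ topology.

\begin{thm}\label{signed}
Let $K$ be one of the spaces $\sigma_n(\kappa)$, $A(\kappa)^n$, $[0,\tau]^n$, where $n\geq 1$ and $\tau\geq\omega_1$. Then $M(K)\approx P(K)^2$ if and only if $K$ is $A(\kappa)$.
\end{thm}

\begin{thm}\label{images}
If $K$ is a continuous image of $A(\kappa)^\nat$, then so is $P(K)$. For $n\geq2$, each of $P(\sigma_n(\kappa))$ and $P(A(\kappa)^n)$ maps continuously onto every compact convex set which is a continuous image of $A(\kappa)^\nat$. In particular, these spaces all map onto one another.
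\end{thm}

The first assertion was known for $K=A(\kappa)$ \cite{A07}. The restriction $n\geq2$ is necessary, since $B(\kappa)$ does not map onto its square \cite{A09}.

As in \cite{AK}, we study a space through its metrizable quotients. The fiber order is replaced by a different structure: the family of those subsets of a fiber which are Vietoris limits of fibers. Such limits were used by Ditor \cite{Ditor} in the study of averaging operators; see also \cite[Section 2]{AK2}. Our main observation is that in a space of measures this family splits into indecomposable factors, one for each non-$G_\delta$ atom, and that each factor can be followed continuously from one fiber to another.

One case of Question~3 is only partly settled here. Theorem~\ref{main} applies to $[0,\tau]^n$ for $\tau>\omega_1$, but we do not determine which bijections $\theta$ occur for these spaces.

\section{Spectral preliminaries}

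A scattered compact space is zero-dimensional, its isolated points are dense, its metrizable continuous images are countable, and its Radon measures are atomic; see \cite{Semadeni}. We write $\mu(x)$ for $\mu(\{x\})$ and $\|\cdot\|$ for the total variation.

The quotients of a compact space are ordered by factorization. A \emph{club} is a cofinal family of metrizable quotients which is closed under suprema of increasing sequences. By Shchepin's spectral theorem \cite{Shchepin}, two clubs intersect in a club; one interleaves two increasing sequences, as in \cite[Theorem 2.1]{AK}. Thus, given a homeomorphism $h:Z\To Z'$ and a club for each space, there are arbitrarily large members $f$, $f'$ of these clubs such that $h$ carries the fibers of $f$ onto those of $f'$. We then say that $h$ \emph{matches} $f$ with $f'$, and write $\bar h$ for the homeomorphism with $f'h=\bar hf$.

\begin{defn}
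A metrizable quotient $g:K\To L$ of a scattered compact space is \emph{good} if the points of $L$ with one-point fibers are dense, and every fiber with more than one point meets $F(K)$.
\end{defn}

\begin{lem}\label{good}
There is a club of good quotients.
\end{lem}

Proof: The quotients determined by countable algebras $\mathcal A$ of clopen sets form a club. For a nonempty clopen set $U$, let $t(U)$ be its last nonempty Cantor--Bendixson derivative, a finite set. Assign to $U$ a clopen singleton contained in $U$, and a countable clopen base at each $G_\delta$ point of $t(U)$. The algebras closed under this assignment give a club, and for them the density condition is clear.

Given a fiber $Y$, take $U\in\mathcal A$ of least height with $Y\subset U$. Then $Y$ meets $t(U)$, for otherwise a smaller member of $\mathcal A$ would contain $Y$ and miss $t(U)$. If a point of $Y\cap t(U)$ is $G_\delta$, then $Y$ is a singleton.$\qed$

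\medskip

For a scattered sum $X$, a good quotient $g:X\To L=\bigsqcup L_j$ is a sum of good quotients $g_j:K_j\To L_j$. We always denote the induced map by
$$f=\prod_jP(g_j):\Pi(X)\To\Pi(L).$$
The clubs of Lemma~\ref{good} yield a club of such maps $f$. For $x\in L$ and $\mu\in\Pi(L)$ put
$$Y_x=g^{-1}(x),\qquad F_g=\{x:|Y_x|>1\},\qquad S_g(\mu)=\{x\in F_g:\mu(x)>0\}.$$
With sums of sets taken elementwise, we have
\begin{equation}\label{fiber}
f^{-1}(\mu)=\sum_{x\in L}\mu(x)P(Y_x).
\end{equation}

Say that $g$ is \emph{adapted} to a countable set $E\subset X$ if it is injective on $E$ and the fibers through the $G_\delta$ points of $E$ are singletons. All sufficiently large $g$ are adapted to $E$. Since fibers are $G_\delta$ sets, such a $g$ maps $S(\mu)$ bijectively onto $S_g(f\mu)$ whenever $E$ contains the atoms of $\mu\in\Pi(X)$. In particular, $\mu$ is a $G_\delta$ point of $\Pi(X)$ if and only if $S(\mu)=\emptyset$.

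The next lemma is a variant of the cone argument by which Kalenda \cite{Kalenda} proved that $P(K)\approx P(K)\times[0,1]$. Let $\Sigma(U)$ be the space of nonnegative measures of mass at most one on $U$.

\begin{lem}\label{transport}
If each $K_j$ is partitioned into finitely many clopen sets, and $\mathcal U$ is the resulting partition of $X$, then there is a homeomorphism $\Pi(X)\To\prod_{U\in\mathcal U}\Sigma(U)$ which preserves $S$. Consequently, for every homeomorphism $\phi:X\To X'$ of scattered sums there is a homeomorphism $h:\Pi(X)\To\Pi(X')$ with $S(h\mu)=\phi(S(\mu))$.
\end{lem}

Proof: An infinite scattered compact space $K$ contains a convergent sequence of distinct isolated points. Shifting it gives a homeomorphism $K\approx K\sqcup\{*\}$ which fixes the nonisolated points, and hence $P(K)\approx\Sigma(K)$. If $K=U_1\sqcup\dots\sqcup U_r$, the radial map $\lambda\mapsto\|\lambda\|\lambda/\max_i\lambda(U_i)$, $0\mapsto 0$, is a homeomorphism of $\Sigma(K)$ onto $\prod_i\Sigma(U_i)$. Both maps preserve $S$. For the last assertion, use the partition of $X$ into the nonempty sets $K_j\cap\phi^{-1}(K'_{j'})$ and its image in $X'$.$\qed$

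\section{Limit fibers in spaces of probability measures}

In this section we prove Theorem~\ref{main}(a) and Theorem~\ref{products}.

\begin{defn}
Let $f:Z\To W$ be a continuous surjection of compact spaces. We denote by $\HH(f)$ the closure of the family of fibers of $f$ in the space of nonempty closed subsets of $Z$, with the Vietoris topology. Its members are the \emph{limit fibers} of $f$. Each lies in a fiber, and $\HH_w(f)$ is the family of those lying in $f^{-1}(w)$.

An \emph{$m$-splitting} of $f^{-1}(w)$ is a bijection of it with a product $C_1\times\dots\times C_m$ of sets with at least two points each, under which $\HH_w(f)$ becomes $\{D_1\times\dots\times D_m:D_i\in\mathcal A_i\}$ for some families $\mathcal A_i$ of nonempty subsets of $C_i$.
\end{defn}

The limit fibers of a product of maps are the products of their limit fibers, since taking products of closed sets is Vietoris continuous. So it is enough to describe them for a single space $P(K)$.

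\begin{lem}\label{description}
Let $g:K\To L$ be a good quotient. The limit fibers of $P(g)$ are exactly the sets
$$C_\pi=\Big\{\nu\in P(K):\nu(\varphi)\leq\int\max_Z\varphi\,d\pi(Z)\text{ for all }\varphi\in C(K)\Big\},$$
where $\pi\in P(\HH(g))$.
\end{lem}

Proof: The integral is sublinear in $\varphi$ and at most $\max\varphi$. By the Hahn--Banach theorem it is the support function of $C_\pi$. On the compact family of convex closed subsets of $P(K)$, the Vietoris topology is that of pointwise convergence of support functions. Hence $\pi\mapsto C_\pi$ is continuous. By (\ref{fiber}), the measures $\pi=\sum_x\mu(x)\delta_{Y_x}$ give precisely the fibers of $P(g)$, and these measures are dense in $P(\HH(g))$.$\qed$

\medskip

For $x\in L_j$, abbreviate $\HH_{\delta_x}(P(g_j))$ to $\HH^x$. This is a family of convex subsets of $P(Y_x)$ which contains $P(Y_x)$.

\begin{lem}\label{properties}
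Let $g:X\To L$ be good.
\begin{itemize}
\item[(i)] $\HH_\mu(f)=\{\sum_x\mu(x)D_x:D_x\in\HH^x\}$ for $\mu\in\Pi(L)$.
\item[(ii)] $\HH^x$ is closed under convex combinations of sets and contains a singleton $\{\delta_y\}$.
\item[(iii)] Let $\delta_y\in D\in\HH^x$ and $\nu\in D$. If $\nu'\in P(Y_x)$ and $\nu'\leq\nu$ outside $\{y\}$, then $\nu'\in D$.
\end{itemize}
\end{lem}

Proof: We may assume that $X$ has a single summand. Support functions show that $\pi\mapsto C_\pi$ respects finite and countable convex combinations. For (i), decompose $\pi$ along the countable partition of $\HH(g)$ into the closed sets $\HH_x(g)$. In (ii), the singleton comes from a cluster point of one-point fibers over points converging to $x$.

For (iii), let $D=C_\pi$. If some $Z$ in the support of $\pi$ missed $y$, then $\varphi=-\chi_V$, with $V\supset Z$ clopen and $y\notin V$, would show that $\delta_y\notin D$. So $y\in Z$ for all such $Z$. When $\varphi(y)=0$ we therefore have
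$$\nu'(\varphi)\leq\nu(\varphi^+)\leq\int\max_Z\varphi^+\,d\pi=\int\max_Z\varphi\,d\pi.$$
Adding constants gives the same inequality for every $\varphi$.$\qed$

\begin{prop}\label{rank}
Let $g:X\To L$ be good and $m\geq1$. The fiber $f^{-1}(\mu)$ has an $m$-splitting if and only if $|S_g(\mu)|\geq m$.
\end{prop}

Proof: By Lemma~\ref{properties}(i), every partition of $S_g(\mu)$ into $m$ nonempty parts gives an $m$-splitting.

Conversely, identify $f^{-1}(\mu)$ with $C_1\times\dots\times C_m$ by a splitting. Choose $\{\delta_{y_x}\}\in\HH^x$ and let $o=\sum_x\mu(x)\delta_{y_x}=(o_1,\dots,o_m)$. Both $\{o\}$ and the whole fiber are limit fibers. Hence so are the axes
$$E_i=\{o_1\}\times\dots\times C_i\times\dots\times\{o_m\}.$$
Write $E_i=\sum_x\mu(x)E_{i,x}$. For each $i$ there is $x\in S_g(\mu)$ such that $E_{i,x}$ is not a singleton. It suffices to show that no $x$ serves for two values of $i$.

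Fix $x\in S_g(\mu)$. Take $\delta_{y_x}$ as the origin, thereby identifying $P(Y_x)$ with the set $Q\neq\{0\}$ of nonnegative measures of mass at most one on $Y_x\setminus\{y_x\}$. Let $\mathcal L$ consist of the members of $\HH^x$ containing $0$, and put $G_i=E_{i,x}\in\mathcal L$. Then $G_i\cap G_k=\{0\}$ for $i\neq k$. Limit fibers through $o$ are product sets in the splitting, so inclusions between them can be tested on the axes. For those which vary only over $x$, this says that for $D,D'\in\mathcal L$,
\begin{equation}\label{axes}
D\cap G_i\subset D'\text{ for all }i\quad\Longrightarrow\quad D\subset D'.
\end{equation}

Let $s_i=\sup\{\|\nu\|:\nu\in G_i\}$, and suppose that $s_1$ is the largest of these numbers. Every $G_i$ lies in $s_1Q$, which belongs to $\mathcal L$. So $Q\subset s_1Q$ by (\ref{axes}), and $s_1=1$.

Now let $k\neq1$ and $D=\frac12(G_1+G_k)\in\mathcal L$. Suppose that $\frac12(\nu_1+\nu_k)\in G_i$, with $\nu_1\in G_1$ and $\nu_k\in G_k$. By Lemma~\ref{properties}(iii), $\frac12\nu_1\in G_1\cap G_i$ and $\frac12\nu_k\in G_k\cap G_i$. Thus $\nu_1=0$ or $\nu_k=0$. This shows that $D\cap G_i\subset\frac12Q$ for every $i$, and (\ref{axes}) gives $D\subset\frac12Q$. Hence $s_1+s_k\leq1$, that is, $G_k=\{0\}$.$\qed$

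\begin{prop}\label{tracking}
Let $g:X\To L$ and $g':X'\To L'$ be good, and let a homeomorphism $h:\Pi(X)\To\Pi(X')$ match $f$ with $f'$. There is a bijection $\theta_g:F_g\To F_{g'}$ such that $S_{g'}(\bar h\mu)=\theta_g(S_g(\mu))$ for all $\mu\in\Pi(L)$.
\end{prop}

Proof: For $x\in F_g$ let $\mathcal T_x=\{f^{-1}(\mu):S_g(\mu)=\{x\}\}$, and let $\mathcal T=\bigcup_x\mathcal T_x\subset\HH(f)$. The map $h$ induces a homeomorphism $\HH(f)\To\HH(f')$ which preserves fibers and their splittings. By Proposition~\ref{rank}, it maps $\mathcal T$ onto the corresponding family $\mathcal T'$.

Each $\mathcal T_x$ is nonempty and, by (\ref{fiber}), closed under convex combinations. So it is connected. If $W\subset L$ is clopen, then $\bigcup_{x\in W\cap F_g}\mathcal T_x$ consists of the members of $\mathcal T$ on which the map $\nu\mapsto\nu|_{g^{-1}(W)}$ is not constant. This is an open condition. As $L$ is zero-dimensional, the $\mathcal T_x$ are the connected components of $\mathcal T$. We can therefore define $\theta_g$ by requiring $h$ to map $\mathcal T_x$ onto $\mathcal T'_{\theta_g(x)}$. The conclusion follows from the next statement.

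\emph{Claim}: $x\in S_g(\mu)$ if and only if $f^{-1}(\mu)$ contains a member of $\overline{\mathcal T_x}$ which is not a singleton.

\emph{Proof of the claim}: Members of $\mathcal T_x$ have the form $tP(Y_x)+\lambda$, with $0\leq t\leq1$ and $\lambda$ a nonnegative measure. By compactness, so do members of $\overline{\mathcal T_x}$. If such a set lies in $f^{-1}(\mu)$ and is not a singleton, then $\mu(x)\geq t>0$. Conversely, let $x\in S_g(\mu)$. Since $L\setminus F_g$ is dense, there are $\mu_n\to\mu$ with $S_g(\mu_n)=\{x\}$ and $\mu_n(x)=\mu(x)$. A cluster point of the fibers $f^{-1}(\mu_n)$ lies in $f^{-1}(\mu)$ and is a translate of $\mu(x)P(Y_x)$.$\qed$

\medskip

Proof of Theorem~\ref{main}(a): Let $h:\Pi(X)\To\Pi(X')$ be a homeomorphism. For $x\in F(X)$ fix $\lambda_x\in\Pi(X)$ with $S(\lambda_x)=\{x\}$. Proposition~\ref{tracking}, applied to quotients adapted to the atoms of $\lambda_x$ and $h\lambda_x$, shows that $S(h\lambda_x)$ is a singleton. Call its element $\theta(x)$.

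Given $\mu\in\Pi(X)$, choose matched good quotients such that $g$ is adapted to the set of all atoms of $\mu$ and of the $\lambda_x$, $x\in S(\mu)$, and $g'$ is adapted to the set of all atoms of their images under $h$. Then
$$g'(S(h\mu))=\theta_g(g(S(\mu)))=g'(\theta(S(\mu))),$$
and so $S(h\mu)=\theta(S(\mu))$. The same construction for $h^{-1}$ gives an inverse of $\theta$.$\qed$

\medskip

Proof of Theorem~\ref{products}: Suppose that $\Pi(X)=Z_1\times\dots\times Z_m$ with each $Z_i$ nonmetrizable. The products $q_1\times\dots\times q_m$ of metrizable quotients of the factors form a club. So one of them is the map $f$ induced by a good $g$. Each $q_i$ has a fiber with more than one point, and the product of these is a fiber of $f$ with an $m$-splitting. Proposition~\ref{rank} gives $|F_g|\geq m$, and goodness gives $|F(X)|\geq|F_g|$.

For the converse, apply Lemma~\ref{transport} to a partition which separates $m$ points of $F(X)$. At least $m$ of the factors $\Sigma(U)$ are nonmetrizable, and we group the others with one of them.$\qed$

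\section{Moving one measure to another}

We now prove Theorem~\ref{main}(b). For $\Pi(X)$ it follows coordinatewise, so we fix an infinite scattered compact space $K$. For maps $h,h'$ of $P(K)$ into itself, put $\|h-h'\|=\sup_\lambda\|h\lambda-h'\lambda\|$. A limit of weak$^*$ continuous maps in this metric is weak$^*$ continuous.

Let $\mathcal U$ be a finite partition of $K$ into nonempty clopen sets. Let $\psi$ be a homeomorphism of the simplex $P(\mathcal U)$ such that $\psi(t)_U=0\iff t_U=0$ for each $U\in\mathcal U$ which is not a singleton. For $\lambda\in P(K)$ and $t=(\lambda(U))_{U\in\mathcal U}$, define
$$\hat\psi(\lambda)=\sum_{U\in\mathcal U}\psi(t)_U\,\lambda_U.$$
Here $\lambda_U$ is the Dirac measure on $U$ if $U$ is a singleton. Otherwise $\lambda_U=\lambda|_U/t_U$, and the term is omitted if $t_U=0$. We call $\hat\psi$ a \emph{move}.

For the nonsingleton sets, $\psi(t)_U\to0$ uniformly as $t_U\to0$. Hence a move is both weak$^*$ continuous and uniformly norm continuous. Its inverse is the move given by $\psi^{-1}$. It preserves the set of nonisolated atoms of each measure, and $\|\hat\psi(\lambda)-\lambda\|=\|\psi(t)-t\|$. Let $\mathcal G$ be the group generated by the moves.

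\begin{lem}\label{approximate}
Suppose that $\mu,\nu\in P(K)$ have the same nonisolated atoms and $\|\mu-\nu\|<\eps$. For every $\eps'>0$ there is $h\in\mathcal G$ with $\|h-\id\|<\eps$ and $\|h\mu-\nu\|<\eps'$.
\end{lem}

Proof: First, an isolated point $p$ with $\mu(p)=0$ can be made an atom by an arbitrarily small move. Given a small $r>0$, take another isolated point $q$ with $\mu(q)<r$, and partition $K$ into $\{p\}$, $\{q\}$ and the rest. In the resulting triangle, use a homeomorphism supported in the corner $t_p+t_q\leq2r$ which slides the boundary point $(t_p,t_q)=(0,\mu(q))$ along the boundary to $(r,0)$.

Fix $\eta>0$ and a finite set $E$ of atoms of $\nu$ with $\nu(E)>1-\eta$. Use the preceding moves successively, each so small that it destroys no atom already present in $E$. We get $h_0\in\mathcal G$ with $\|h_0-\id\|<\eta$ such that all points of $E$ are atoms of $\mu_0=h_0\mu$.

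Choose a clopen partition $\mathcal U$ into sets of positive $\mu_0$-measure, in which the points $x\in E$ lie in distinct sets $U_x$ with $\mu_0(x)>(1-\eta)\mu_0(U_x)$. The point $a=(\mu_0(U))_U$ is interior to the simplex. Let $b$ be an interior point within $\eta$ of $(\nu(U))_U$, and define
$$\psi(sa+(1-s)z)=sb+(1-s)z$$
for $0\leq s\leq1$ and $z$ in the boundary. (If the simplex is a point, let $\psi=\id$.) Then $h=\hat\psi h_0$ satisfies $\|h-\id\|\leq\|\mu-\nu\|+3\eta$. Moreover $h\mu(x)\geq(1-\eta)b_{U_x}$ for $x\in E$, so
$$\sum_{x\in E}\min\{h\mu(x),\nu(x)\}\geq(1-\eta)(1-2\eta).$$
Thus $\|h\mu-\nu\|\leq6\eta$, and it remains to take $\eta$ small.$\qed$

\begin{prop}\label{sameatoms}
If $\mu,\nu\in P(K)$ have the same nonisolated atoms, then some homeomorphism of $P(K)$ takes $\mu$ to $\nu$.
\end{prop}

Proof: This is a back-and-forth form of the inductive convergence criterion, cf. \cite{vM}. Let $z_n=\mu$ for odd $n$ and $z_n=\nu$ for even $n$. Start with $H_{-1}=H_0=\id$ and $\eps_1=3$. Suppose that $H_{n-1},H_n\in\mathcal G$ satisfy
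$$\|H_nz_n-H_{n-1}z_{n-1}\|<\eps_{n+1}.$$
Choose $0<\eps_{n+2}<2^{-n}$ so that $H_n^{-1}$ sends measures at distance less than $\eps_{n+2}$ to measures at distance less than $2^{-n}$. Lemma~\ref{approximate} gives $h_{n+1}\in\mathcal G$ with $\|h_{n+1}-\id\|<\eps_{n+1}$ such that $H_{n+1}=h_{n+1}H_{n-1}$ satisfies $\|H_{n+1}z_{n+1}-H_nz_n\|<\eps_{n+2}$.

By construction, $\|H_{n+2}-H_n\|$ and $\|H_{n+2}^{-1}-H_n^{-1}\|$ are at most $2^{-n}$. So the odd and the even subsequences converge uniformly, together with their inverses. Their limits $H$ and $H'$ are homeomorphisms, and $H\mu=H'\nu$.$\qed$

\medskip

Theorem~\ref{main}(b) follows from this proposition and the next one.

\begin{prop}\label{kill}
For every $\mu\in P(K)$, some homeomorphism of $P(K)$ takes $\mu$ to a measure whose set of nonisolated atoms is $S(\mu)$.
\end{prop}

Proof: List the nonisolated $G_\delta$ atoms of $\mu$ as a finite or infinite sequence $x_1,x_2,\dots$. For each $k$ choose inductively a strictly decreasing clopen base $W_k=V_{k,0}\supset V_{k,1}\supset\cdots$ at $x_k$. Writing $U_{k,n}=V_{k,n}\setminus V_{k,n+1}$, we arrange that:
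\begin{itemize}
\item $U_{k,0}$ is a singleton $\{p_k\}$, and $\mu(W_k)\leq\mu(x_k)+2^{-k}$;
\item the other points of $W_k$ have smaller Cantor--Bendixson rank than $x_k$;
\item for $j<k$, the set $W_k$ either misses $W_j$ or lies in a single $U_{j,n}$, necessarily with $n\geq1$.
\end{itemize}
Each point belongs to only finitely many $W_k$, since otherwise the ranks of the corresponding $x_k$ would decrease forever. We can therefore find a probability $\rho$, carried by isolated points, which charges every $U_{k,n}$ and satisfies $\sum_k\rho(W_k)<\infty$. By Proposition~\ref{sameatoms} we may replace $\mu$ by $\frac12(\mu+\rho)$. So we assume that
$$\mu(U_{k,n})>0\text{ for all }k,n,\qquad\sum_k\mu(W_k)<\infty.$$

Fix $k$ and drop it from the notation. Put $s_n(\lambda)=\lambda(U_n)/\lambda(V_n)$, and let $\mu^*$ be $\mu$ with its atom at $x$ transferred to $p$. Both $s_n(\mu)$ and $s_n(\mu^*)$ lie in $(0,1)$. Choose increasing homeomorphisms $\psi_{n,t}$ of $[0,1]$, depending continuously on $t\in[0,1]$, such that $\psi_{n,t}(s_n(\mu))=s_n(\mu^*)$ for $t=\mu(W)$, and $\psi_{n,t}=\id$ for $t\geq2\mu(W)$.

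Define $\lambda'=h\lambda$ as follows. It agrees with $\lambda$ outside $W$, it has the same mass $t=\lambda(W)$ on $W$, and recursively
$$\lambda'(U_n)=\lambda'(V_n)\,\psi_{n,t}(s_n(\lambda)),$$
with value zero if $\lambda(V_n)=0$. On each $U_n$ it is a positive multiple of $\lambda$, and $\lambda'(x)=\lim_n\lambda'(V_n)$. This is legitimate: by induction, $\lambda'(V_n)$ and $\lambda'(U_n)$ are continuous functions of $\lambda$ which vanish exactly when $\lambda(V_n)$ and $\lambda(U_n)$, respectively, do. Every clopen set contains or misses some $V_n$, so $h$ is continuous. The maps $\psi_{n,t}^{-1}$ give its inverse. Finally, $\|h-\id\|\leq4\mu(W)$.

Restore the index $k$ and put $H_k=h_k\cdots h_1$, $H_0=\id$. These maps converge uniformly to a continuous surjection $H$. For $j<k$, neither $x_j$ nor $p_j$ lies in $W_k$, so $H_{k-1}\mu$ agrees with $\mu$ on $W_k$. Thus $H\mu$ is obtained from $\mu$ by transferring the atom at each $x_k$ to $p_k$.

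It remains to check injectivity. Suppose that $H\lambda=H\tilde\lambda$. The maps $h_l$, $l>k$, do not change the masses of $W_k$ and the $U_{k,n}$. So $H_k\lambda$ and $H_k\tilde\lambda$ agree on these masses, and hence so do $H_{k-1}\lambda$ and $H_{k-1}\tilde\lambda$. The latter two measures therefore have the same atom at $x_k$, and $h_k$ multiplies them by the same positive constant on each $U_{k,n}$. It follows, for every point $y$, that
$$H_k\lambda(y)=H_k\tilde\lambda(y)\quad\Longrightarrow\quad H_{k-1}\lambda(y)=H_{k-1}\tilde\lambda(y).$$
The left equality holds for large $k$, because $y$ lies in only finitely many $W_k$. Hence $\lambda=\tilde\lambda$.$\qed$

\section{The spaces $\sigma_n(\kappa)$, $A(\kappa)^n$ and $[0,\omega_1]^n$}\label{standard}

Here we prove Theorem~\ref{classification} and Corollary~\ref{complete}. The ``if'' part of the theorem follows from Lemma~\ref{transport} and Theorem~\ref{main}(b). For the other part we have to construct a homeomorphism $X\To X'$.

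\subsection{The limit fibers}

For sums of the first kind, fix a countably infinite set $N\subset\kappa$. Write $t\in\sigma_n(\kappa)$ as $(x,y)=(t\cap N,t\setminus N)$, let $k(x)=n-|x|$, and let $|y|$ be the cardinality of $y$.

For sums of the second kind, fix a countable limit ordinal $\alpha$. Write $t\in[0,\omega_1]$ as $(x,y)=(\min\{t,\alpha\},\max\{t,\alpha\})$. Let $k(x)=1$ if $x=\alpha$ and $|y|=1$ if $y>\alpha$, both being zero otherwise.

Doing this in each coordinate, we identify a summand $K_j$ having $d$ factors with
$$\{(x,y):x\in L_j,\ |y|\leq k(x)\}.$$
Here $|y|$ and $k(x)$ are vectors of $d$ integers, ordered coordinatewise, and the topology is that of a subspace of the product. We identify $L$ with the set where $|y|=0$. The map $g(x,y)=x$ is a good quotient, and $F_g=\{x:k(x)\neq0\}$ is closed. For $x\in F_g$ we single out a point $s(x)\in Y_x\cap F(X)$. It is $x$ itself for the first kind, and $x$ with every coordinate $\alpha$ replaced by $\omega_1$ for the second.

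Each $x$ has a neighborhood on which $k\leq k(x)$. For every vector $0\leq l\leq k(x)$, the point $x$ is in the closure of $\{k=l\}$. Hence the limit fibers of $g$ are the sets
$$Z_{x,l}=\{(x,y):|y|\leq l\},\qquad 0\leq l\leq k(x).$$
By Lemma~\ref{description}, those of $f$ are the sets
\begin{equation}\label{explicit}
D_\pi=\sum_{x,l}\pi(x,l)P(Z_{x,l}),
\end{equation}
where $\pi\geq0$ has total mass one over each $L_j$.

Let $\tilde F=\{(x,i):k_i(x)>0\}$, regarded as the topological sum, over all $j$ and $i$, of the closed sets $\{k_i>0\}\subset L_j$. Let $e_i$ denote the $i$th unit vector. We call a limit fiber of $f$ \emph{thin} if it is not a singleton and the limit fibers contained in it form a chain under inclusion.

\begin{lem}\label{thin}
The thin limit fibers are those of the form $tP(Z_{x,e_i})+\lambda$, with $t>0$, $(x,i)\in\tilde F$ and $\lambda\geq0$ carried by $L$.
\end{lem}

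Proof: Some member of $D_\pi$ charges $(x,y)$ if and only if $\pi(x,l)>0$ for some $l\geq|y|$. So the limit fibers inside $tP(Z_{x,e_i})+\lambda$ are the sets $rP(Z_{x,e_i})+(t-r)\delta_x+\lambda$, $0\leq r\leq t$, and they form a chain.

Suppose that $D_\pi$ is neither a singleton nor of this form. Moving mass from $(x,l)$ to $(x,l')$, with $l'\leq l$, shrinks $D_\pi$. In this way we find $D_{\pi_1},D_{\pi_2}\subset D_\pi$ and a small $r>0$ with the following property. Among the pairs with $l\neq0$, the measure $\pi_1$ charges only one, of the form $(x,e_i)$, with mass $2r$, while $\pi_2$ charges only one, different from it, with mass $r$. Comparing the largest masses outside $L$ shows that $D_{\pi_1}\not\subset D_{\pi_2}$. Comparing the possible atoms shows that $D_{\pi_2}\not\subset D_{\pi_1}$.$\qed$

\medskip

Let $h:\Pi(X)\To\Pi(X')$ be a homeomorphism. The maps $f$ form a club as $N$ or $\alpha$ varies. By interleaving, for a closed unbounded set of parameters $h$ matches $f$ with the map $f'$ given by the same parameter. Fix such a parameter.

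\begin{prop}\label{lift}
The bijection $\theta_g:F_g\To F_{g'}$ is a homeomorphism. There is a homeomorphism $\tilde\theta:\tilde F\To\tilde F'$ of the form $\tilde\theta(x,i)=(\theta_gx,i')$, and it satisfies $k_{i'}(\theta_gx)=k_i(x)$.
\end{prop}

Proof: Let $c$ assign to each thin limit fiber its pair $(x,i)$. This map is continuous. Indeed, for $W\subset L_j$ open, the condition $c(D)\in W\times\{i\}$ says that some member of $D$ charges the open set $\{(x,y):x\in W,\ |y_i|>0\}$.

The fibers of $c$ are closed under convex combinations and $\tilde F$ is zero-dimensional, so they are the connected components of the space of thin limit fibers. Also, $c$ has a continuous section $(x,i)\mapsto P(Z_{x,e_i})+\lambda_j$. Here $x\in L_j$, and $\lambda_j$ is a fixed element of $\prod_{j'\neq j}P(L_{j'})$. Since $h$ preserves thinness, it induces a homeomorphism $\tilde\theta$.

Some thin limit fiber with pair $(x,i)$ lies over a measure $\mu$ with $S_g(\mu)=\{x\}$. Its image lies over $\bar h\mu$, so the first coordinate of $\tilde\theta(x,i)$ is $\theta_gx$. The projections $\tilde F\To F_g$ and $\tilde F'\To F_{g'}$ are closed surjections. Hence $\theta_g$ is a homeomorphism.

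The last assertion is trivial for the second kind. For the first, let $G$ be the set of points of $\tilde F$ which are alone in their fiber over $F_g$. It is a sum of copies of spaces $\sigma_{n-1}(N)$. Its $r$th derivative is $\{(x,i)\in G:k_i(x)>r\}$, whose closure in $\tilde F$ is $\{(x,i):k_i(x)>r\}$. As $\tilde\theta$ maps $G$ onto $G'$, it preserves all these sets.$\qed$

\subsection{Reconstruction of the space}

We need an extension lemma of the type introduced by Knaster and Reichbach \cite{KR}.

\begin{lem}\label{extension}
Let $F$, $F'$ be nonempty closed nowhere dense subsets of countable compact spaces $L$, $L'$. Suppose that each point of $L\setminus F$ has a compact open neighborhood which is homeomorphic to an open subset of $U\setminus F'$, for every open $U\subset L'$ meeting $F'$. Suppose the same with the roles exchanged. Then every homeomorphism $\theta:F\To F'$ extends to a homeomorphism $L\To L'$.
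\end{lem}

Proof: Fix metrics, and enumerations of $L\setminus F$ and $L'\setminus F'$. We partition these sets into compact open sets $C_r\approx C'_r$ of diameter at most $2/r$, and choose points $z_r\in F$. For odd $r$, let $C_r$ be a small neighborhood of the first point not yet covered, disjoint from $F$ and the earlier sets. Let $z_r$ be a point of $F$ nearest to $C_r$. Let $C'_r$ be an open copy of $C_r$ within $1/r$ of $\theta z_r$, disjoint from $F'$ and the earlier sets. For even $r$ exchange the roles of the two spaces.

A compact subset of $L\setminus F$ meets only finitely many $C_r$. Hence the distance from $C_r$ to $F$ tends to zero, and likewise for $C'_r$. So the diameters of $C_r\cup\{z_r\}$ and $C'_r\cup\{\theta z_r\}$ tend to zero. The union of $\theta$ and the homeomorphisms $C_r\To C'_r$ is therefore a continuous bijection.$\qed$

\medskip

Proof of Theorem~\ref{classification}: Suppose that $h\mu=\mu'$. Take the parameter so large that $S(\mu)=s(S_g(f\mu))$ and $S(\mu')=s(S_{g'}(f'\mu'))$.

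The pairs $(L,F_g)$ and $(L',F_{g'})$ satisfy the embedding hypothesis of Lemma~\ref{extension}. For the first kind, $L\setminus F_g$ is the set of isolated points. For the second, every point of $L\setminus F_g$ has a neighborhood $[0,\beta]^d$ with $\beta<\alpha$. By the Mazurkiewicz--Sierpi\'nski theorem, this is homeomorphic to $[0,\gamma]$ for some countable $\gamma=\gamma(\beta,d)$. We take $\alpha$ in the closed unbounded set on which $\xi+1+\gamma(\beta,d)<\alpha$ for all $\xi,\beta<\alpha$ and all $d$. Each open set meeting $F_{g'}$ contains, outside $F_{g'}$, an open copy of an interval $(\xi,\alpha)$, obtained by fixing isolated values of the other coordinates. It thus contains the required copy of $[0,\gamma]$.

Since $F_g\approx F_{g'}$, either both sums are finite or both are infinite. In the latter case, pass to the one-point compactifications and add the points at infinity to $F_g$ and $F_{g'}$. In either case the lemma extends $\theta_g$ to a homeomorphism $\theta:L\To L'$.

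Define $\phi(x,y)=(\theta x,y')$, where $y'_{i'}=y_i$ whenever $\tilde\theta(x,i)=(\theta x,i')$, and $|y'_{i'}|=0$ for the remaining indices. By Proposition~\ref{lift}, $\phi$ is a bijection of $X$ onto $X'$. Fix $x_0\in L$. For $x$ near $x_0$ we have $k(x)\leq k(x_0)$ and, by continuity of $\tilde\theta$, the assignment $i\mapsto i'$ at $x$ is a restriction of that at $x_0$. So over a neighborhood of $x_0$, $y'$ is obtained from $y$ by one fixed rearrangement of coordinates. Thus $\phi$ is continuous, and by symmetry so is its inverse. Finally, $\phi(s(x))=s(\theta_gx)$ for $x\in F_g$. Proposition~\ref{tracking} now gives $\phi(S(\mu))=S(\mu')$.$\qed$

\medskip

Proof of Corollary~\ref{complete}: We recall from \cite[Theorems 1.3--1.5]{AK} that the fiber order at $\mu$ is a product with one nontrivial factor for each point of $S(\mu)$. The factor is $[0,1]$ when the corresponding vector $k(x)$ is a unit vector.

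For $A(\kappa)$ and $[0,\omega_1]$, this order decides whether $S(\mu)$ is empty, and Theorem~\ref{main}(b) applies. For $\sigma_2(\kappa)$, the point $\emptyset$ contributes an irreducible factor different from $[0,1]$ \cite[Section 7.1]{AK}. By Hashimoto's unique factorization theorem \cite[Corollary 3.6]{AK}, the order determines whether $\emptyset\in S(\mu)$, and the number of singletons in $S(\mu)$. A permutation of $\kappa$ and Theorem~\ref{classification} complete this case.

In each remaining case we give two choices of $S(\mu)$ which yield the order $[0,1]^\nat$ but inequivalent measures.
\begin{itemize}
\item In $\sigma_n(\kappa)$, $n\geq3$, take a sequence of $(n-1)$-element sets converging to $\emptyset$, and another converging to a singleton. Every homeomorphism of $\sigma_n(\kappa)$ fixes $\emptyset$.
\item In $[0,\omega_1]^n$, $n\geq2$, take two countable subsets of $\{\omega_1\}\times[0,\omega_1)^{n-1}$, with one and two accumulation points respectively.
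\item In $A(\kappa)^n$, $n\geq2$, fix distinct $a_r\in\kappa$. Take $\{(\infty,a_r,\dots,a_r):r\in\nat\}$, and its union with its image under the exchange of the first two coordinates. Their preimages in $\tilde F$ have one and two accumulation points, so Proposition~\ref{lift} separates them.$\qed$
\end{itemize}

\section{The spaces $M(K)$}

This section contains the proof of Theorem~\ref{signed}.

\subsection{The negative cases}

Let $K=[0,\tau]^n$. The closure of a countable set of $G_\delta$ points of $K$ consists of $G_\delta$ points. Hence the set of $G_\delta$ points of $P(K)^2$ is sequentially closed. On the other hand, let $(p_r)$ be a convergent sequence of distinct isolated points of $K$. The measures $\frac12(\delta_{p_r}-\delta_{p_{r+1}})$ are $G_\delta$ points of $M(K)$, as each is determined by its values on two isolated points. They converge to $0$, which is not a $G_\delta$ point because $K$ is not metrizable. So $M(K)\not\approx P(K)^2$.

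Now let $K=\sigma_n(\kappa)$ or $A(\kappa)^n$, with $n\geq2$, and suppose that $h:M(K)\To P(K)^2$ is a homeomorphism. Use the quotients $g_N:K\To L_N$ of Section~\ref{standard}, and the induced maps $u_N$ on $M(K)$ and $f_N$ on $P(K)^2$. For a closed unbounded family of sets $N$, $h$ matches $u_N$ with $f_N$. Choose $N\subset N'$ in this family so that both coordinates of $z=h(0)$ are carried by $L_N$, and $N'\setminus N$ contains two points $a\neq b$.

Let $C$ be the fiber of $f_{N'}$ through $z$. Every limit fiber of $f_{N'}$ inside $C$ is the intersection of $C$ with a limit fiber of $f_N$: use the same coefficients $\pi(x,l)$, $x\in L_N$, in (\ref{explicit}). Hence the same holds for $u_{N'}$, $u_N$ and the fiber $u_{N'}^{-1}(0)$.

The transposition of $a$ and $b$ induces a homeomorphism $\rho$ of $M(K)$ with $u_N\rho=u_N$. It leaves invariant every limit fiber of $u_N$, and also the set $u_{N'}^{-1}(0)$. So it leaves invariant every limit fiber of $u_{N'}$ over $0$.

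To see that this is absurd, let $x=\{a\}$ or $x=(a,\infty,\dots,\infty)$, and put $Y=g_{N'}^{-1}(x)$. As $n\geq2$, $Y$ is not a singleton, and $x$ is the limit of points $x_r\in L_{N'}$ with one-point fibers. The measure $\frac12(\delta_x-\delta_{x_r})$ has norm one, so the fiber of $u_{N'}$ over it is $\frac12(P(Y)-\delta_{x_r})$. These fibers converge to $\frac12(P(Y)-\delta_x)$. This set lies over $0$ and contains nonzero measures, all carried by $Y$. It is not invariant, since the transposition moves $Y$ off itself.

\subsection{The space $M(A(\kappa))$}

For $x\in\mathbb R^I$ put $p(x)=\sum_ix_i^+$ and $q(x)=\sum_ix_i^-$, and let
$$R(I)=\{x\in\mathbb R^I:p(x)\leq1,\ q(x)\leq1\}.$$
The proof in \cite{A26} that $B(\kappa)\approx P(A(\kappa))$ rests on a homeomorphism between countable models which preserves $p+q$. We need one which preserves $p$ and $q$ separately, and we obtain it by Bing's shrinking method.

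\begin{lem}\label{hexagon}
For every $\eps>0$ there are a homeomorphism $x\mapsto x'$ of $R(\{1,2,3\})$ preserving $p$ and $q$, and a function $\Psi$, such that
$$|(x'_1)^+-x_1^+|\leq\eps,\qquad|(x'_1)^--\Psi(x_1^+,x_2^-,x_3^-)|\leq\eps.$$
\end{lem}

Proof: We may assume $\eps<1$, and put $\eta=\eps/3$. For $p,q>0$, the level set of $(p,q)$ is the hexagon with consecutive vertices
$$(p,-q,0),\ (p,0,-q),\ (0,p,-q),\ (-q,p,0),\ (-q,0,p),\ (0,-q,p).$$
Parametrize it piecewise linearly by $t\in\mathbb R/6\mathbb Z$, with these vertices at $t=0,\dots,5$. The rotation $x\mapsto(x_3,x_1,x_2)$ acts as $t\mapsto t+2$.

Let $v,w$ be continuous nonincreasing functions on $[0,\infty)$. We require $v=1$ on $[0,\eta]$, $v=0$ on $[2\eta,\infty)$, $w=2$ on $[0,2\eta]$ and $w=0$ on $[3\eta,\infty)$. Writing $a=p(2-t)$, which is $x_1^+$ for $1\leq t\leq2$, define
$$\gamma(t)=\begin{cases}
t+w(p),&0\leq t\leq1,\\
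\max\{t,1+w(a)\}+(t-1)v(a),&1\leq t\leq2,\\
t+2,&2\leq t\leq3,\\
\max\{5,t+w(p)\},&3\leq t\leq6,
\end{cases}$$
and extend it by $\gamma(t+6)=\gamma(t)+6$. This function is continuous in $(p,t)$ and nondecreasing in $t$. It satisfies $0\leq\gamma(t)-t\leq2$, and equals $t+2$ if $p\leq\eta$.

Let $x$ be the point with parameter $t$. The negative part of the first coordinate of the point with parameter $\gamma(t)$ is, on the four intervals respectively,
$$q(t+w(p)-2)^+,\qquad q(w(a)-1)^+,\qquad q(3-t),\qquad0.$$
In every case it equals
$$\Psi=\big(x_3^--(2-w(x_1^+))(x_2^-+x_3^-)\big)^+.$$

Define $x'$ on the hexagon by the strictly increasing map
$$\Gamma(t)=v(q/p)\,t+(1-v(q/p))\big[(1-\eta)\gamma(t)+\eta(t+w(p))\big].$$
Use the rotation when $p=0$ and the identity when $q=0$. The resulting bijection equals the rotation near each point with $p=0<q$, and the identity near each point with $q=0<p$. It is continuous at the origin because it preserves $p$ and $q$. So it is a homeomorphism.

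Both estimates are clear when $pq=0$, and the first is clear when $p\leq3\eta$. If $p>3\eta$, then $\Gamma(t)$ lies between $t$ and $\gamma(t)$. Moreover, $\gamma$ maps $[2-3\eta/p,5]$ into itself and fixes the rest of $[0,6]$, and $x_1^+\leq3\eta$ on this interval. This proves the first estimate.

If $v(q/p)>0$, then $q<2\eta$, and both terms in the second estimate lie in $[0,q]$. Otherwise $|\Gamma-\gamma|\leq2\eta$, and the estimate holds because $x_1^-$ is a $1$-Lipschitz function of $t$.$\qed$

\begin{prop}\label{twonorms}
Let $R_0$ be the set of $x\in R(\nat)$ with $x_i\geq0$ for odd $i$ and $x_i\leq0$ for even $i$. There is a homeomorphism $R(\nat)\To R_0$ preserving $p$ and $q$.
\end{prop}

Proof: Use the metric $d(x,y)=\sum_i2^{-i}|x_i-y_i|$. Let $r:R(\nat)\To R_0$ replace the coordinates of the wrong sign by zero. Let $\mathcal G$ be the group of homeomorphisms of $R(\nat)$ preserving $p$ and $q$.

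Given $n$ and $\eps$, choose for each $i\leq n$ two indices greater than $n$ whose parity is opposite to that of $i$, all these indices being distinct. Apply Lemma~\ref{hexagon} to each of the resulting triples, with $i$ as the first coordinate, conjugating by $x\mapsto-x$ when $i$ is even. We obtain $H\in\mathcal G$. The first $n$ coordinates of $rHx$ are within $\eps$ of those of $rx$. The first $n$ coordinates of $Hx$ are within $2\eps$ of functions of $rx$. Thus $d(rH,r)$ and the diameters of all the sets $H(r^{-1}(y))$ can be made arbitrarily small together.

We finish with the Baire category proof of Bing's criterion, cf. \cite{vM}. Let $\mathcal C$ be the uniform closure of $\{rG:G\in\mathcal G\}$. Its members are surjections onto $R_0$. Those whose fibers all have diameter less than a given number form an open subset of $\mathcal C$. This subset is dense, because for suitable $H$ the map $rH^{-1}G$ is close to $rG$ and has the small fibers $G^{-1}H(r^{-1}(y))$. Hence $\mathcal C$ contains a homeomorphism $h=\lim rG_n$.

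Since $p$ is lower semicontinuous and $p\circ r\leq p$, we have $p(hx)\leq p(x)$. For $y\in R_0$, the points $x_n=G_n^{-1}y$ satisfy $rG_nx_n=y$, so they converge to $h^{-1}y$. Therefore $p(h^{-1}y)\leq p(y)$ too. The same argument applies to $q$.$\qed$

\medskip

Send $\mu\in M(A(\kappa))$ to $(s,x)$, where $s=\mu(A(\kappa))$ and $x=\mu|_\kappa$. The condition $\|x\|+|s-\sum_ix_i|\leq1$ identifies $M(A(\kappa))$ with
$$\{(s,x)\in[-1,1]\times\mathbb R^\kappa:p(x)\leq\tfrac{1+s}2,\ q(x)\leq\tfrac{1-s}2\}.$$
As in \cite{AK2,A26}, split $\kappa$ into countably infinite blocks. Applying Proposition~\ref{twonorms} in each block, we get a homeomorphism of this set onto
$$\{(s,u,v)\in[-1,1]\times[0,1]^\kappa\times[0,1]^\kappa:\|u\|\leq\tfrac{1+s}2,\ \|v\|\leq\tfrac{1-s}2\}.$$
This is $P(A(\kappa)\sqcup A(\kappa))$, which is homeomorphic to $P(A(\kappa))^2$ by Lemma~\ref{transport}. The proof of Theorem~\ref{signed} is complete.

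\section{Continuous images}

Proof of Theorem~\ref{images}: Write $A=A(\kappa)$ and $\nat=\{1,2,\dots\}$. Since $P$ preserves surjections, for the first assertion we may take $K=A^\nat$.

Let $I$ be the set of sequences $a\in A^\nat$ in which no element of $\kappa$ is repeated. Replacing every repeated occurrence by $\infty$ retracts $A^\nat$ continuously onto $I$. Let $C$ be the compact metrizable set of those $\lambda\in P(A(\nat)^\nat)$ such that
$$\sum_k2^{-k}\lambda\{z:z_k=i\}\leq1/i\qquad\text{for all }i\in\nat.$$
It is a continuous image of the Cantor set, so $C\times I$ is a continuous image of $A^\nat$. Each $a\in I$, extended by $a(\infty)=\infty$, acts coordinatewise as a continuous map $A(\nat)^\nat\To A^\nat$. Let $\Phi(\lambda,a)$ be the image of $\lambda$ under this map.

We check that $\Phi:C\times I\To P(A^\nat)$ is continuous. The characteristic functions of the sets $V=\{z:z_{k_1}=b_1,\dots,z_{k_r}=b_r\}$, with $b_l\in\kappa$, together with the constants, span a dense subalgebra of $C(A^\nat)$. We have
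$$\Phi(\lambda,a)(V)=\sum_{i_1,\dots,i_r}\mathbf 1_{\{a(i_l)=b_l\text{ for all }l\}}\ \lambda\{z:z_{k_l}=i_l\text{ for all }l\}.$$
Each term is continuous and at most $2^{\max k_l}/\max i_l$. At most one term is nonzero at any point. So the series converges uniformly.

To see that $\Phi$ is onto, take $\mu\in P(A^\nat)$ and put $w_b=\sum_k2^{-k}\mu\{z:z_k=b\}$ for $b\in\kappa$. Then $\sum_bw_b\leq1$. List the points with $w_b>0$ as $a(1),a(2),\dots$ in nonincreasing order of $w_b$, completing the list with $\infty$ if it is finite. Then $w_{a(i)}\leq1/i$ whenever $a(i)\in\kappa$. As $\mu$ is Radon, it is carried by the sequences with values in $a(\nat)\cup\{\infty\}$. Its pullback $\lambda$ belongs to $C$, and $\Phi(\lambda,a)=\mu$.

For the second assertion, let $u$ map $A^\nat$ continuously onto a compact convex set $Z$. Send $(\mu_k)\in P(A)^\nat$ to the barycenter of the image of $\bigotimes_k\mu_k$ under $u$. This map is continuous, and Dirac measures show that it is onto $Z$. For $n\geq2$, both $\sigma_n(\kappa)$ and $A^n$ map onto $\sigma_2(\kappa)$. So it remains to map $P(\sigma_2(\kappa))$ onto $P(A)^\nat$.

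Fix distinct $a_k\in\kappa$, let $\Gamma=\kappa\setminus\{a_k:k\in\nat\}$, and identify $P(A)$ with $\{v\in[0,1]^\Gamma:\|v\|\leq1\}$. The formula
$$v^k_b=\frac{\mu(\{a_k,b\})}{\max\{2^{-k},\mu\{x:a_k\in x\}\}},\qquad k\in\nat,\ b\in\Gamma,$$
defines a continuous map $\mu\mapsto(v^k)_k$. A given sequence $(v^k)$ is the image of
$$\sum_k2^{-k}\Big(\sum_bv^k_b\,\delta_{\{a_k,b\}}+(1-\|v^k\|)\,\delta_{\{a_k\}}\Big).\qed$$

\section{Final remarks and open problems}

Scatteredness cannot be dropped from Theorem~\ref{main}(a). The space $P(\{0,1\}^{\omega_1})$ is homeomorphic to the homogeneous space $[0,1]^{\omega_1}$, see \cite{Fedorchuk}. Hence a homeomorphism can take a Dirac measure at a non-$G_\delta$ point to a nonatomic measure.

\begin{question}
Which permutations of $F([0,\tau]^n)$ are induced by homeomorphisms of $P([0,\tau]^n)$ when $\tau>\omega_1$? By Theorem~\ref{main}, knowing their action on countable sets would complete the classification of points in these spaces.
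\end{question}

\begin{question}
Theorem~\ref{classification} cannot hold as stated for all scattered compacta, because $P(K)$ is a Hilbert cube for every countably infinite compact $K$. Is there a condition on two scattered compacta, expressed in terms of the spaces themselves, which is equivalent to $P(K)\approx P(K')$?
\end{question}

\end{document}
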